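\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The Gray--Hervella class $W_2\oplus W_3$]{An existence $h$-principle for the Gray--Hervella class $W_2\oplus W_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a closed manifold of dimension $2n\geq 6$, every almost complex structure is shown to be homotopic to one with a metric of class $W_2\oplus W_3$. This is the smallest Gray--Hervella class containing both the almost K\"ahler and the balanced Hermitian manifolds. The cohomology class of the $(n-1)$st power of the K\"ahler form can be prescribed.
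\end{abstract}

\maketitle

\section{Introduction}

This work starts from the classification of Gray and Hervella \cite{GH}. If $(M,g,J)$ is almost Hermitian, of dimension $2n\geq 6$ and with K\"ahler form $F(X,Y)=g(JX,Y)$, then $\nabla F$ takes its values in a $U(n)$-module with four irreducible summands:
\[
W=W_1\oplus W_2\oplus W_3\oplus W_4 .
\]
Each of the sixteen submodules defines a class of manifolds. For instance, $W_2$ gives the almost K\"ahler (symplectic) manifolds, $W_3\oplus W_4$ the Hermitian (complex) ones, and $W_3$ the balanced Hermitian ones. Elduque \cite{Elduque} explained where the four summands come from, by computing the centralizer algebra of $U(n)$ on the real tensor powers of $\C^n$.

That is linear algebra at one point. It does not tell which manifolds carry structures of a given class, and so it leads to a global problem:

\medskip

\emph{Call a class universal if, on every closed manifold of dimension at least six, each homotopy class of almost complex structures contains a structure of that class. Which of the sixteen classes are universal?}

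\medskip

The classes have mostly been realized on special manifolds, such as homogeneous spaces, products and nilmanifolds (see \cite{GH,AGS}). On open manifolds, Gromov's theorem \cite{Gromov,EM} gives structures of class $W_2$ in every homotopy class. On closed manifolds the same holds for $W_2\oplus W_4$ if $b_1\neq0$, by Eliashberg and Murphy \cite{EMu} (see also \cite{BM}), but this class is not universal. The class $W_1\oplus W_2\oplus W_3$, given by $d(F^{n-1})=0$, is universal by McDuff's application of convex integration \cite{McDuff}. We know of no other proper class that has been shown to be universal. For $W_3\oplus W_4$ the question is the homotopy form of Yau's Problem 52 \cite{Yau}; see \cite{Engel} for the recent work on the case of $S^6$.

It will be proved here that $W_2\oplus W_3$ is universal, and hence so is every class containing it, including the class $\mathcal G_2=W_2\oplus W_3\oplus W_4$ of Gray and Hervella. This class is cut out by $n(n-1)(n-2)/3+2n$ first order equations on the $3n^2$ functions that describe $(g,J)$, so the system is overdetermined for $n\geq 12$. The summand $W_3$ cannot be dropped, and dropping $W_2$ would solve Yau's problem.

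The proof begins with a symplectic form outside a ball, and the whole difficulty is to fill in the ball. Section 2 will state the theorem and reduce the equations, under a symmetry assumption, to conditions on three vector fields in $\R^3$. These will be solved in Section 3. The result is a local model, symplectic near its boundary, in which the boundary values may assign negative area to a family of discs. In Section 4 copies of this model will be used to join any two homotopic symplectic germs along a sphere. Section 5 will finish the proof and give two examples in which the neighbouring classes $W_2\oplus W_4$ and $W_1\oplus W_2$ are obstructed.

The idea of reducing an extension problem to a model given by a Hamiltonian on the boundary of a disc is borrowed from Borman, Eliashberg and Murphy \cite{BEM}. The oscillations in Section 3 are in the manner of Gromov's convex integration, and the use of a transversal that meets all the orbits of a flow goes back to Wilson \cite{Wilson}.

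\section{Admissible forms}

The main result is the following:

\begin{theorem}\label{t:main}
Let $M$ be a closed connected manifold of dimension $2n\geq6$ with an almost complex structure $J_0$.
\begin{enumerate}
\item For any embedded closed ball $B\subset M$ and any $a\in H^2(M;\R)$, there is a structure $(g,J)$ of class $W_2\oplus W_3$, with $J$ homotopic to $J_0$, whose K\"ahler form is closed outside $B$ and represents $a$ there.
\item For any $c\in H^{2n-2}(M;\R)$, there is a structure $(g,J)$ of class $W_2\oplus W_3$ with $J$ homotopic to $J_0$ and $[F^{n-1}]=c$.
\end{enumerate}
\end{theorem}

\emph{From now on $n\geq 3$ and $q=n-3$.}

\medskip

The form $dF$ is the cyclic sum of $\nabla F$. The $W_1$-component of $\nabla F$ corresponds to the $(3,0)$-part of $dF$, and the $W_4$-component to the codifferential of $F$ \cite{GH}. Thus the class $W_2\oplus W_3$ is given by
\begin{equation}\label{e:class}
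(dF)^{3,0}=0,\qquad d(F^{n-1})=0 .
\end{equation}

An almost complex structure $J$ is \emph{compatible} with a nondegenerate $2$-form $F$ if $F(\cdot,J\cdot)$ is a Riemannian metric. The compatible structures are the sections of a bundle with contractible fibres. Hence homotopy classes of almost complex structures correspond to homotopy classes of nondegenerate forms.

A nondegenerate form will be called \emph{admissible} if \eqref{e:class} holds for some compatible $J$. Where $F$ is closed, any compatible $J$ will do. Therefore, if $F$ is nondegenerate, closed outside a compact set $C$, and admissible near $C$, then it is admissible. This will be used without further mention.

\medskip

Write the points of $\C^n$ as $(z_1,z_2,z_3)\in\C\times\C\times\C^{q+1}$, and put
\[
x_j=\tfrac12|z_j|^2,\qquad \eta_j=|z_j|^{-2}\operatorname{Im}(\bar z_j\cdot dz_j),\qquad \sigma=d\eta_3 .
\]
These are defined on the open set where $x=(x_1,x_2,x_3)$ lies in $Q=(0,\infty)^3$. The forms $\eta_1,\eta_2$ are closed, and $\sigma$ is the pullback of a K\"ahler form on $\C P^q$, so that $\sigma^{q+1}=0$. Each cotangent space is the direct sum of the span of the $dx_j,\eta_j$ and a cotangent space of $\C P^q$. The standard symplectic form is
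\[
\omega_0=\sum_j dx_j\wedge\eta_j+x_3\sigma .
\]

A \emph{frame} on an open subset of $\R^3$ is a triple $v=(v_1,v_2,v_3)$ of vector fields with $\Delta=\det(v_1,v_2,v_3)>0$. Let $\beta_1,\beta_2,\beta_3$ be the dual $1$-forms and let $\vol=dx_1\wedge dx_2\wedge dx_3$. Define a symmetric bilinear form $h_v$ on the cotangent spaces by
\[
h_v(\beta_j,\beta_l)\vol=\beta_j\wedge d\beta_l+\beta_l\wedge d\beta_j .
\]
If all the $\beta_j$ are multiplied by a function $f$, the right hand side is multiplied by $f^2$.

The frame will be called \emph{neutral} if, near each point, $h_v=u\hat h$ with $u$ a smooth function and $\hat h$ a smooth field of indefinite forms. Here indefinite means taking both signs, and $u$ may vanish. A frame on $Q$ will be called \emph{normalized} if
\begin{equation}\label{e:div}
\dv v_1=\dv v_2=0,\qquad \dv v_3=qx_3^{q-1}.
\end{equation}
To any frame on $Q$ we attach the nondegenerate form
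\begin{equation}\label{e:Fv}
F_v=\sum_j\alpha_j\wedge\eta_j+b\sigma,\qquad
b=\bigl(\Delta x_3^{2-2q}\bigr)^{\frac1{q+2}},\qquad \alpha_j=bx_3^{q-1}\beta_j .
\end{equation}
For instance, $v_j=x_3^q\partial_j$ is normalized and gives $F_v=\omega_0$. Then:

\begin{proposition}\label{p:reduction}
If $v$ is normalized and neutral, then $F_v$ is admissible.
\end{proposition}

\begin{proof}
From \eqref{e:Fv} we get $b^q\alpha_2\wedge\alpha_3=\iota_{v_1}\vol$ (and cyclically), and $b^{q-1}\alpha_1\wedge\alpha_2\wedge\alpha_3=x_3^{q-1}\vol$. Since $n-1=q+2$,
\begin{multline*}
\frac{q!}{(n-1)!}F_v^{n-1}
=-\sum_{\text{cyclic}}\iota_{v_1}\vol\wedge\,\eta_2\wedge\eta_3\wedge\sigma^q\\
-qx_3^{q-1}\vol\wedge\,\eta_1\wedge\eta_2\wedge\eta_3\wedge\sigma^{q-1},
\end{multline*}
where the last term is absent if $q=0$. The differential of the last term is $qx_3^{q-1}\vol\wedge\,\eta_1\wedge\eta_2\wedge\sigma^q$. By \eqref{e:div} and $\sigma^{q+1}=0$, the other terms contribute the opposite. So $F_v^{n-1}$ is closed.

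For a symmetric matrix $G$, write $\langle G,h\rangle=\sum G_{jl}h(\beta_j,\beta_l)$. Near any point, with $h_v=u\hat h$ as above, there are constant positive definite matrices $G^\pm$ with $\pm\langle G^\pm,\hat h\rangle>0$. The matrix
\[
\langle G^+,\hat h\rangle G^--\langle G^-,\hat h\rangle G^+
\]
is positive definite and pairs to zero with $h_v$. A partition of unity now gives a smooth positive definite $G$ on $Q$ with $\langle G,h_v\rangle=0$. Equivalently,
\begin{equation}\label{e:G}
\sum_{j,l}G_{jl}\,\alpha_l\wedge d\alpha_j=0 .
\end{equation}

Let $J$ be the almost complex structure whose $(1,0)$-forms are spanned by the three forms $\sum_lG_{jl}\alpha_l+i\eta_j$ and the $(1,0)$-forms of $\C P^q$. It is compatible with $F_v$. Indeed, if $G=A^tA$, the substitution $\alpha\mapsto A\alpha$, $\eta\mapsto (A^t)^{-1}\eta$ preserves $F_v$ and reduces this claim to the case $G=I$. Now
\[
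dF_v=\sum_jd\alpha_j\wedge\eta_j+(db-\alpha_3)\wedge\sigma .
\]
On vectors of type $(1,0)$ we have $\sigma=0$ and $\eta_j=-i\sum_lG_{jl}\alpha_l$. Hence $(dF_v)^{3,0}=0$ by \eqref{e:G}.
\end{proof}

\section{The local model}

By a \emph{solid torus of revolution} we mean the set swept out by rotating a smoothly embedded closed disc, contained in an open half-plane, about the boundary line of that half-plane. The next lemma will supply the neutral frames.

\begin{lemma}\label{l:neutral}
Let $v$ be a frame on an open set containing a solid torus of revolution $T$. Assume that $h_v=0$ outside a compact subset of the interior of $T$. Then there are neutral frames, arbitrarily $C^0$-close to $v$, which agree with $v$ outside $T$ and have the same three divergences as $v$.
\end{lemma}

\begin{proof}
Symmetric forms will be measured in the Euclidean (Hilbert--Schmidt) norm. A traceless form $m$ on $\R^3$ has an eigenvalue $\geq|m|/\sqrt6$ and an eigenvalue $\leq-|m|/\sqrt6$. Therefore:
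\begin{equation}\label{e:indef}
\text{if $m\neq0$ is traceless and $|h-m|\leq|m|/3$, then $h$ is indefinite.}
\end{equation}

The perturbations to be used are of the following kind. Let $s$ be a function without critical points, $A$ a field of endomorphisms with values in $\ker ds$, and $\phi$ a function of one variable. Put $w_j=|\nabla s|^{-2}Av_j\times\nabla s$, so that $\nabla s\times w_j=Av_j$, and
\[
v_j'=v_j+\curl\bigl(\phi(s)w_j\bigr)=(I+P)v_j,\qquad P=\phi'(s)A+\phi(s)R,
\]
where $Rv_j=\curl w_j$. The divergences do not change. For small $P$ this is a frame, with dual forms $\beta_j\circ(I+P)^{-1}$. So $h_{v'}$ is a smooth function of the point, of $P$ and of the first derivatives of $P$, and it is affine in the latter. It follows that, if $\phi$ and $\phi'$ are small,
\begin{equation}\label{e:variation}
h_{v'}=h_v-\phi''k+\phi\,\Phi_0+\phi'\Phi_1,\qquad k(\xi,\xi)\vol=2\,\xi\wedge ds\wedge(\xi\circ A),
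\end{equation}
where $\Phi_0,\Phi_1$ are smooth and of size $O(1+|\phi''|)$ on compact sets. The analogous formula holds for a sum of two such perturbations.

Let $(\nabla s/|\nabla s|,e_1,e_2)$ be a positive orthonormal frame and write $\xi_i=\xi(e_i)$. Let $A_1$ and $A_2$ vanish on $\nabla s$, with $A_1e_1=e_1$, $A_1e_2=-e_2$, and with $A_2$ exchanging $e_1$ and $e_2$. The corresponding forms $k$ are
\[
k_1=4|\nabla s|\,\xi_1\xi_2,\qquad k_2=2|\nabla s|\,(\xi_2^2-\xi_1^2).
\]
They are traceless, orthogonal, and of equal nonzero norm.

\smallskip

We first perturb $v$ near $\partial T$. Let $s$ be the signed distance to $\partial T$, positive inside, on a collar $|s|\leq s_0<1/2$ where $h_v=0$. Let $e_1$ be the unit vector field in the direction of the rotation, and take $A=A_1$, so that $k=4\xi_1\xi_2$. Choose $\phi$ supported in $[0,s_0]$, $C^1$-small, and equal to a positive multiple of $e^{-1/s}$ on $(0,s_0/2]$. For $|s|\leq s_0/2$,
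\[
\phi=\frac{s^4}{1-2s}\,\phi'',\qquad \phi'=\frac{s^2}{1-2s}\,\phi''.
\]
By \eqref{e:variation}, $h_{v'}=\phi''\hat h$ there, with $\hat h$ smooth and equal to $-k$ on $\partial T$. Fix $s_1\in(0,s_0/2]$ such that
\begin{equation}\label{e:collar}
|\hat h+k|\leq|k|/6\qquad\text{for }|s|\leq s_1 .
\end{equation}
Then $v'$ is neutral on the collar $|s|<s_1$ and outside $T$.

Next we perturb $v'$ in the interior. Let $\rho:T\to[0,1]$ be smooth, zero near $\partial T$, and equal to $1$ outside the collar $s<s_1/2$. In place of $s$ use the angle of rotation $\vartheta$, and in place of $e_1,e_2$ the axial and radial unit vector fields. For a large integer $\ell$, add the two perturbations given by
\[
\bigl(\rho A_1,\ -\ell^{-7/4}\cos\ell\vartheta\bigr)\qquad\text{and}\qquad\bigl(\rho A_2,\ -\ell^{-7/4}\sin\ell\vartheta\bigr).
\]
The resulting frame $v''$ differs from $v'$ by $O(\ell^{-3/4})$, and
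\[
h_{v''}=h_{v'}-\ell^{1/4}\rho\,\tilde k+O(\ell^{-1/2}),\qquad \tilde k=(\cos\ell\vartheta)k_1+(\sin\ell\vartheta)k_2,
\]
with $k_1,k_2$ now computed for $\vartheta$. The form $\tilde k$ is traceless, and its norm is positive and independent of $\ell$.

Where $\rho=1$, apply \eqref{e:indef} with $m=-\ell^{1/4}\tilde k$. The rest of $\supp\rho$ lies in the collar, and there the function $\phi''$ of the first step has a positive lower bound. The form $\tilde k$ involves only the components of $\xi$ in the meridian plane. The form $k$ of the first step is the product of one such component and the component in the direction of the rotation. So $k$ and $\tilde k$ are orthogonal, and $m=-\phi''k-\ell^{1/4}\rho\tilde k$ satisfies $|m|\geq\phi''|k|$. By \eqref{e:collar},
\[
|h_{v''}-m|\leq\phi''|k|/6+O(\ell^{-1/2})\leq|m|/3
\]
for large $\ell$. Thus $h_{v''}$ is indefinite on all of $\supp\rho$. Off this set $v''=v'$, which is neutral there.
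\end{proof}

Now write $p=(z_2,z_3)\in\C^{n-1}$, and let $B\subset\C^{n-1}$ be an open ball. A function $K\in C_c^\infty(B)$ will be called \emph{fillable in $B$} if, for every $\kappa>0$, there is a continuous path $F_\tau$ ($0\leq\tau\leq1$) of nondegenerate forms on $\C^n$ such that:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $F_0=\omega_0$ and $F_1$ is admissible,
\item $F_\tau=\omega_0$ for $p$ outside a fixed compact subset of $B$,
\item $F_\tau=\omega_0+\theta(\tau)\,dK\wedge\eta_1$ for $x_1\geq\kappa$, where $\theta:[0,1]\to[0,1]$ is continuous, $\theta(0)=0$ and $\theta(1)=1$.
\end{enumerate}
If $F_1$ were closed, the disc $\{x_1\leq\kappa\}\times\{p\}$ would have area $2\pi(\kappa+K(p))$. In the next result this number may be negative.

\begin{proposition}\label{p:model}
Let $B_0\subset\C^{n-1}$ be the ball $|p|<6$. There is a function $K_0\in C_c^\infty(B_0)$ with $\int K_0=1$ such that every real multiple of $K_0$ is fillable in $B_0$.
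\end{proposition}

\begin{proof}
Let $D$ be the open disc of centre $(4,6)$ and radius $1/2$ in the $(x_2,x_3)$-plane. Functions in $C_c^\infty(D)$ can be regarded as functions on $B_0$. We show that every $K\in C_c^\infty(D)$ with
\begin{equation}\label{e:moment}
\int_D x_3^q\,\partial_3K\,dx_2\,dx_3=0
\end{equation}
is fillable. This is enough. Indeed, \eqref{e:moment} says that $q\int_Dx_3^{q-1}K=0$, whereas the integral of $K$ over $\C^{n-1}$ is a positive constant times $\int_Dx_3^qK$, and this can be prescribed independently.

The functions $x_3^q\partial_2K$ and $x_3^q\partial_3K$ both have integral zero. So there are plane vector fields $Y_2,Y_3$, compactly supported in $D$, with $\dv Y_j=x_3^q\partial_jK$. Let $E=(E_{jl})$ be the $2\times2$ matrix with columns $x_3^{-q}Y_2$ and $x_3^{-q}Y_3$, and let $f\in C^\infty_c(D)$ equal $1$ on $\supp E$. Take functions $c_1,\dots,c_4$ of $x_1$, with disjoint compact supports in $(0,\kappa)$, such that
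\[
\int c_1=\int c_2=1,\qquad\int c_3=\int c_4=0,\qquad\int c_3^2=\int c_4^2=1 .
\]
With $e_{jl}$ the matrix units, put
\begin{multline*}
H=(I+c_1E_{12}e_{12})(I+c_2E_{21}e_{21})\\
\cdot(I+c_3fe_{12})(I+c_3E_{11}e_{21})(I+c_4fe_{21})(I+c_4E_{22}e_{12}).
\end{multline*}
Then $\det H=1$ and $\int_0^\kappa(H-I)\,dx_1=E$. Let $u_2,u_3$ be the vector fields, tangent to the planes $x_1=\text{const}$, given by the columns of $x_3^q(H-I)$. Define
\[
v_1=x_3^q\partial_1,\qquad
v_j=x_3^q\partial_j+u_j-\Bigl(\int_0^{x_1}\dv u_j\,dx_1\Bigr)\partial_1\quad(j=2,3).
\]
This is a normalized frame on $Q$, with $\Delta=x_3^{3q}$.

If $x_1$ is small, or $(x_2,x_3)\notin D$, then $v_j=x_3^q\partial_j$ and $F_v=\omega_0$. If $x_1$ lies beyond the supports of the $c_i$, then $v_j=x_3^q(\partial_j-(\partial_jK)\partial_1)$ for $j=2,3$. There $(\alpha_1,\alpha_2,\alpha_3)=(dx_1+dK,dx_2,dx_3)$ and $F_v=\omega_0+dK\wedge\eta_1$. In all these regions the $\alpha_j$ are closed, so $h_v=0$.

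Replacing $c_1,c_2$ by $\tau c_1,\tau c_2$ and $c_3,c_4$ by $\sqrt\tau c_3,\sqrt\tau c_4$ gives a path of frames. The corresponding forms join $\omega_0$ to $F_v$ and have the same description, with $\tau K$ in place of $K$.

The support of $h_v$ is a compact subset of
\[
(0,\kappa)\times\{1<|(x_2,x_3)-(4,4)|<3\}.
\]
Hence it lies in the interior of a solid torus of revolution $T$ contained in this set, and $|p|^2<28$ over $T$. Lemma \ref{l:neutral} gives a normalized neutral frame $\tilde v$, equal to $v$ outside $T$, such that the segment from $v$ to $\tilde v$ consists of frames. Append this segment to the previous path.

All the forms obtained equal $\omega_0$ near $\{x_1x_2x_3=0\}$, so they extend smoothly to $\C^n$. The last one is admissible by Proposition \ref{p:reduction}.
\end{proof}

\begin{corollary}\label{c:dense}
Let $B\subset\C^{n-1}$ be an open ball. Any $f\in C_c^\infty(B)$ is a uniform limit of finite sums $\sum K_i$, where all the real multiples of each $K_i$ are fillable in $B$.
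\end{corollary}

\begin{proof}
Pull back the forms $F_\tau$ by the map $(z_1,p)\mapsto(z_1/\delta,(p-p_0)/\delta)$ and multiply them by $\delta^2$. This shows that all the multiples of $K_0((p-p_0)/\delta)$ are fillable in the ball of centre $p_0$ and radius $6\delta$. As $\delta\to0$, the convolution of $f$ with $\delta^{2-2n}K_0(p/\delta)$ tends uniformly to $f$. For fixed $\delta$, this convolution is a uniform limit of Riemann sums with nodes $p_0\in\supp f$.
\end{proof}

\section{Gluing along a hypersurface}

The aim of this section is the following extension theorem:

\begin{theorem}\label{t:extension}
Let $F$ be a nondegenerate $2$-form on the closed unit ball of $\R^{2n}$ which is closed near the boundary. Then $F$ is homotopic to an admissible form, through nondegenerate forms that agree with $F$ near the boundary.
\end{theorem}

Let $N$ be a closed oriented manifold of dimension $2n-1$. A $2$-form $\Omega$ on $N$ is \emph{maximal} if $\Omega^{n-1}$ has no zeros. Any $2$-form on a cylinder $[t_1,t_2]\times N$ can be written as $\Omega_t+dt\wedge\gamma_t$, and the forms $\Omega_t$ are its \emph{slices}. It is nondegenerate and induces the product orientation if and only if
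\[
\gamma_t\wedge\Omega_t^{n-1}>0,
\]
and then it will be called \emph{positive}. For maximal $\Omega_t$, this condition on $\gamma_t$ is convex and can be satisfied. Hence the homotopy class of a positive form, with given boundary values, is determined by that of its path of slices.

A path of maximal forms, whose two end forms are closed, is \emph{realized} if it is homotopic to the path of slices of a positive admissible form which is closed near the boundary of its cylinder. Homotopies of paths are taken among maximal forms, with fixed ends. The next lemma shows that a concatenation of realized paths is realized.

\begin{lemma}\label{l:corner}
Let $F^-$ and $F^+$ be closed positive forms on $[-1,0]\times N$ and $[0,1]\times N$ with the same slice $\Omega$ at $t=0$. For small $\eps>0$ there is a closed positive form on $[-1,1]\times N$ which agrees with them for $|t|\geq\eps$, and whose slices are $\Omega+O(\eps)$ for $|t|\leq\eps$.
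\end{lemma}

\begin{proof}
We have $F^\pm=\Omega+d\lambda^\pm$ on the cylinders, where $\lambda^\pm_t=\int_0^t\gamma^\pm_s\,ds$. Extend both families smoothly across $t=0$. Let $m(t)$ be smooth, equal to $\max(t,0)$ for $|t|\geq\eps$, and such that $0\leq m'\leq1$. Put
\[
\lambda_t=\lambda_t^-+m(t)\,\frac{\lambda_t^+-\lambda_t^-}{t}.
\]
For $|t|\leq\eps$, the form $\Omega+d\lambda$ has slices $\Omega+O(\eps)$ and $\gamma_t=(1-m')\gamma_0^-+m'\gamma_0^++O(\eps)$. So it is positive.
\end{proof}

\begin{lemma}\label{l:section}
Let $X$ be a vector field without zeros on $N$. There are a hypersurface $\Sigma\subset N$, not necessarily closed, and $y_0>0$, such that the flow of $X$ embeds $(-y_0,y_0)\times\Sigma$ in $N$, and some compact subset of $\Sigma$ meets every orbit.
\end{lemma}

\begin{proof}
By jet transversality, there is a function $\varphi$ such that the $2n$ functions $X\varphi,\dots,X^{2n}\varphi$ have no common zero. Then $\varphi$ is not constant on any orbit. Every orbit contains a point with $X\varphi>0$, since otherwise $\varphi$ would be constant on its forward limit set.

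The sets $\{\varphi=\text{const},\,X\varphi>0\}$ are hypersurfaces transverse to $X$, and their saturations under the flow form an open cover of $N$. So a finite disjoint union $\Sigma'$ of them meets every orbit. By compactness again, so does a relatively compact open subset of $\Sigma'$. Take for $\Sigma$ a relatively compact neighbourhood of its closure in $\Sigma'$, and take $y_0$ small.
\end{proof}

The local model now lets us move from a closed maximal form in any small exact direction:

\begin{proposition}\label{p:local}
Let $\Omega$ be a closed maximal form on $N$. There is a convex $C^1$-neighbourhood $\cV$ of $0$ in the space of $1$-forms such that, for all $\lambda,\lambda'\in\cV$, the segment from $\Omega+d\lambda$ to $\Omega+d\lambda'$ consists of maximal forms and is realized.
\end{proposition}

\begin{proof}
Fix a convex $C^0$-open neighbourhood $\cU$ of $\Omega$ consisting of maximal forms. Let $X$ span $\ker\Omega$, with the sign chosen so that $\gamma\wedge\Omega^{n-1}>0$ is equivalent to $\gamma(X)>0$. Take $\Sigma$ as in Lemma \ref{l:section}, with coordinates $(y,p)$ on $(-y_0,y_0)\times\Sigma$. The flow preserves $\Omega$. So in these coordinates $X=\partial_y$, and $\Omega$ is the pullback of a symplectic form on $\Sigma$.

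We first find a $1$-form
\begin{equation}\label{e:mu}
\mu=\sum_{i=1}^rK_i(p)\chi_i(y)\,dy+du\qquad\text{with}\qquad\mu(X)>0 .
\end{equation}
Here $u$ is a function on $N$, and all the multiples of $K_i$ are fillable in a relatively compact Darboux ball $B_i\subset\Sigma$. The $\chi_i$ have integral $1$ and are compactly supported in disjoint open intervals $I_i\subset(-y_0/2,y_0/2)$.

Take $f\in C^\infty_c(\Sigma)$, nonnegative and positive at some point of each orbit. Take also $\chi\in C_c^\infty(-y_0,y_0)$, nonnegative and with integral $1$. By compactness, the average of $f\chi$ along the flow, over a long enough time interval $[-L,L]$, is positive everywhere. This average has the form $f\chi+Xu_0$ for a smooth function $u_0$. By a partition of unity and Corollary \ref{c:dense}, we may replace $f$ by a sum $\sum K_i$ and keep the positivity. Finally, each $K_i(\chi-\chi_i)$ is the $y$-derivative of a compactly supported function. This gives \eqref{e:mu}.

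Choose a $1$-form $\gamma$ with $\gamma(X)=1$ which equals $dy$ on every $I_i\times B_i$. Choose $\eps>0$ small, then $t_0>0$ much smaller, and put $\nu=\eps\mu-t_0\gamma$. We can arrange that, for $|s|\leq\eps$ and $|t|\leq t_0$, the form $\Omega_{s,t}=\Omega+s\,d\mu+t\,d\gamma$ satisfies
\begin{equation}\label{e:small}
\Omega_{s,t}\in\cU,\qquad \nu\wedge\Omega_{s,t}^{n-1}>0,\qquad\gamma\wedge\Omega_{0,t}^{n-1}>0 .
\end{equation}

The form $\Omega+d(t\gamma)$ on $[-t_0,t_0]\times N$ is closed and positive. Let $R_i=[-t_0,t_0]\times I_i$, with the complex coordinate $z_1=t+\sqrt{-1}(y-y_i)$ centred at its midpoint. The sets $R_i\times B_i$ are pairwise disjoint, and on each of them our form is $\omega_0$.

Take $\kappa$ such that the disc $x_1\leq2\kappa$ lies in the interior of $R_i$. There is a closed $1$-form $\zeta_i$ on $R_i\setminus\{0\}$ which equals $\eta_1$ on this disc, equals $\pm\pi\chi_i\,dy$ near $t=\pm t_0$, and vanishes near the other two sides of $R_i$. It exists because the prescribed forms have the same period, $2\pi$, on the two boundary components of the annulus between them.

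Let $F_\tau$ and $\theta$ be given by the fillability of $-\eps K_i/\pi$. The function $\theta$ can be taken to be the same for all $i$, as it is in the proof of Proposition \ref{p:model}. On $R_i\times B_i$ replace $\omega_0$ by
\[
F_\tau\quad\text{for }x_1\leq2\kappa,\qquad\qquad
\omega_0-\theta(\tau)\frac\eps\pi\,dK_i\wedge\zeta_i\quad\text{for }x_1\geq\kappa .
\]
The two expressions agree on the overlap. The second one is closed. It is also nondegenerate, since $(dK_i\wedge\zeta_i)^2=0$ and $dK_i\wedge\zeta_i\wedge\omega_0^{n-1}=0$.

We obtain a path of positive forms on $[-t_0,t_0]\times N$. Their slices at $t=\mp t_0$ are
\[
\Omega\pm d\bigl(\theta(\tau)\eps\mu-t_0\gamma\bigr)\in\cU .
\]
For $\tau=0$ all the slices lie in $\cU$. For $\tau=1$ the form is admissible and closed near the boundary. As $\cU$ is convex, the segment from $\Omega+d\nu$ to $\Omega-d\nu$ is realized.

Finally, consider on $[0,1]\times N$ the closed forms
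\[
\Omega+d\bigl((1-t)\lambda+t\nu\bigr)\qquad\text{and}\qquad\Omega+d\bigl(-(1-t)\nu+t\lambda'\bigr).
\]
For $\lambda=\lambda'=0$ they are positive and have slices in $\cU$, by \eqref{e:small}. The same then holds for $\lambda,\lambda'$ in a convex $C^1$-neighbourhood $\cV$ of $0$. Concatenating the three pieces realizes a path in $\cU$ from $\Omega+d\lambda$ to $\Omega+d\lambda'$, and hence the segment.
\end{proof}

\begin{corollary}\label{c:paths}
Every $C^\infty$-continuous path $\Omega_\tau$ of cohomologous closed maximal forms on $N$ is realized.
\end{corollary}

\begin{proof}
By Hodge theory, $\Omega_\tau=\Omega_0+d\lambda_\tau$ with $\lambda_\tau$ continuous in $\tau$. By compactness, the path splits into finitely many pieces, each contained in one of the convex sets $\Omega+d\cV$ of Proposition \ref{p:local}. Each piece is homotopic to a segment, and so is realized.
\end{proof}

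We will need Gromov's theorem \cite[10.2.2]{EM}: \emph{if $U$ is an open manifold and $a\in H^2(U;\R)$, the inclusion of the symplectic forms of class $a$ into the nondegenerate $2$-forms on $U$ is a weak homotopy equivalence.}

\begin{proof}[Proof of Theorem \ref{t:extension}]
Let $U$ be an open spherical shell, adjacent to the boundary, on which $F$ is closed. Let $N\subset U$ be a concentric sphere, oriented so that $F$ is positive with respect to the radial coordinate.

For $0\leq\tau\leq1$, let $F^\tau$ be the form whose coefficients at the point $z$ are those of $F$ at $\tau z$. These forms are nondegenerate, $F^0$ is constant and $F^1=F$. Both ends of this path are symplectic on $U$, and $H^2(U;\R)=0$. By Gromov's theorem, the path $F^\tau|_U$ is homotopic with fixed ends to a path of symplectic forms. So the path $F^\tau|_N$ is realized, by Corollary \ref{c:paths}.

Cut the ball along $N$ and insert a cylinder $[0,1]\times N$. The result is identified with the original ball by reparametrizing the radius near $N$. Put $F^0$ on the inner part, the realizing form on the cylinder, and $F$ on the outer part. Smoothing the two junctions by Lemma \ref{l:corner} gives an admissible form which equals $F$ near the boundary.

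To find its homotopy class, we may assume that its slices on the cylinder are $F^t|_N$. Now let $\tau$ go from $0$ to $1$, using $F^\tau$ on the inner part and the slices $F^{\max(t,\tau)}|_N$ on the cylinder. The components $\gamma_t$ are supplied by convexity. At $\tau=1$ we get $F$ with a constant stretch inserted in its path of slices, and this is homotopic to $F$.
\end{proof}

\section{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Let $o$ be the centre of $B$, and let $F_0$ be a nondegenerate form with which $J_0$ is compatible. By Gromov's theorem, $F_0$ is homotopic on $M\setminus\{o\}$ to a symplectic form $\omega$ of class $a$. Cutting off the homotopy near $o$ gives a nondegenerate form on $M$ which is homotopic to $F_0$ and equals $\omega$ outside a compact subset of the interior of $B$. Theorem \ref{t:extension} turns it into an admissible form $F$.

Note that $[F^{n-1}]=a^{n-1}$, because restriction to $M\setminus B$ is injective on $H^{2n-2}(M;\R)$.

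(2) If $c=0$, use (1) with $a=0$. Otherwise choose $a$ with $\int_Ma\cup c>0$, and scale it down until $\int_Ma\cup(c-a^{n-1})>0$. Let $F$ be given by (1). The Poincar\'e dual of $c-a^{n-1}$ lies in the open half-space $a>0$ of $H_2(M;\R)$. So it equals $\sum t_iA_i$, with $t_i>0$ and with integral classes $A_i$ such that $a(A_i)>0$.

Represent the $A_i$ by disjoint embedded closed connected oriented surfaces $S_i\subset M\setminus B$. After adding handles we may assume that
\[
d_i=c_1(A_i)-\chi(S_i)\geq0 .
\]

We now use Gromov's embedding theorem \cite[12.1.1]{EM}. It concerns an embedding $f$ of a closed symplectic manifold $(S,\omega_S)$ in a symplectic manifold $(U,\omega)$, of codimension at least four. Suppose that $f^*[\omega]=[\omega_S]$ and that $df$ is homotopic, through injective bundle maps, to a symplectic one. Then $f$ can be made symplectic by a $C^0$-small isotopy. For a surface the condition on $df$ always holds, as the spaces of injective and of symplectic linear maps $\R^2\to\R^{2n}$ are $2$-connected. So we may assume that each $S_i$ is symplectic, with normal bundle of degree $d_i$.

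Give $S_i$ a complex structure. Let $L$ be a Hermitian holomorphic line bundle of degree $d_i$ on it, with Chern form $\Theta\geq0$. On the total space of $L\oplus\C^{n-2}$, the form $F|_{S_i}+\sqrt{-1}\,\partial\bar\partial|\cdot|^2$ is K\"ahler near the zero section. By the symplectic neighbourhood theorem \cite[Section 3.4]{MS}, it is a model for $F$ near $S_i$. Since $F$ is closed there, we may choose $J$ near $S_i$ to be the integrable structure of this model.

Let $s=\log|w|^2$ for $w\in L$. Let $m$ be a smooth convex function which is constant near $-\infty$ and equals $s$ for $s\geq s_0$. The form
\[
\psi_L=\Theta+\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\,m(s)
=(1-m')\Theta+m''\frac{\sqrt{-1}}{2\pi}\partial s\wedge\bar\partial s
\]
is closed and semipositive. It is supported in $s\leq s_0$ and has integral $1$ on the fibres of $L$. Let $\psi_i$ be its product with a nonnegative top degree form of integral $1$ on $\C^{n-2}$, supported near $0$. Then $\psi_i$ is a closed semipositive $(n-1,n-1)$-form, Poincar\'e dual to $A_i$, and its support can be taken as close to $S_i$ as we wish.

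The map $F\mapsto F^{n-1}$ is a diffeomorphism from the positive $(1,1)$-forms onto the positive $(n-1,n-1)$-forms \cite{Michelsohn}. So there is a form $\tilde F$, with which $J$ is compatible, such that
\[
\tilde F^{n-1}=F^{n-1}+\sum t_i\psi_i .
\]
This power is closed and represents $c$. Near the supports of the $\psi_i$ the structure $J$ is integrable, so $(d\tilde F)^{3,0}=0$ there. Elsewhere $\tilde F=F$. Hence $(\tilde F,J)$ satisfies \eqref{e:class}.
\end{proof}

\begin{corollary}
The four Gray--Hervella classes that contain $W_2\oplus W_3$ are universal. \qed
\end{corollary}

We close with two elementary examples, for which no novelty is claimed. They show that $W_3$ cannot be replaced by $W_4$ or by $W_1$.

\begin{example} {\bf (The class $W_2\oplus W_4$)}

Here $dF=\alpha\wedge F$ for a $1$-form $\alpha$. Then $d\alpha\wedge F=0$, so $\alpha$ is closed because $n\geq3$. On a simply connected manifold $F$ is therefore conformal to a symplectic form.

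The complex manifold $S^3\times S^{2n-3}$ is simply connected and has $H^2=0$, so it carries no structure of this class. By Theorem \ref{t:main}, it carries structures of class $W_2\oplus W_3$ in all homotopy classes.
\end{example}

\begin{example} {\bf (The class $W_1\oplus W_2$)}

Let $M=\R P^5\times S^1$. This is a complex manifold, a quotient of $\C^3\setminus\{0\}$, with $H^2(M;\R)=0$ and $w_2\neq0$. Suppose that it had a structure of class $W_1\oplus W_2$. Then $F^2$ is closed and $dF=\psi+\bar\psi$, with $\psi$ of type $(3,0)$. The form $\psi$ is not identically zero, since $M$ is not symplectic. The $(3,1)$-part of $d(dF)=0$ reads $\bar\partial\psi=0$.

A Hermitian metric on the line bundle $\Lambda^{3,0}$ determines a unitary connection $D$ with $(0,1)$-part $\bar\partial$. Its curvature $R$ is exact, so $\int_MR\wedge F^2=0$. Multiplying the metric by $e^f$ adds to $R\wedge F^2$ the term $d(\partial f\wedge F^2)$, which is a nonzero constant multiple of $d{*}df$. So we may assume that $R\wedge F^2=0$.

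Stokes' theorem for $\langle D\psi,\psi\rangle\wedge F^2$ now gives $\int_M\langle D\psi,D\psi\rangle\wedge F^2=0$. Since $D\psi$ has type $(1,0)$, it vanishes. Then $\psi$ trivializes $\Lambda^{3,0}$, which contradicts $w_2\neq0$.
\end{example}

\begin{remark}
Of the eight classes that contain the almost K\"ahler manifolds, the four containing $W_3$ are thus universal, while $W_2$, $W_1\oplus W_2$ and $W_2\oplus W_4$ are not. The eighth, $W_1\oplus W_2\oplus W_4$, is not decided here. Neither are the four classes that contain $W_3$ but not $W_2$, among which is the case of Yau's problem.
\end{remark}

\end{document}
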